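\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{mainthm}{Theorems \ref{thm:main} and \ref{thm:lower} (Rephrased)}

\newcommand{\bdd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nil}{\varnothing}

\begin{document}

\title[Stabilization for thin position]{The stabilization problem for thin position of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an irreducible orientable 3-manifold with incompressible, possibly empty, boundary. Any two generalized Heegaard splittings of $M$ are related by untelescoping, consolidation, stabilization and their inverses. We determine, up to an additive constant, how complicated the intermediate surfaces must be. If the levels of the two splittings have Thurston complexity at most $m$ and $n$, then levels of complexity at most $m+n+4$ suffice, and complexity $m+n$ is sometimes needed. In particular, Heegaard surfaces of genus $p$ and $q$ are joined through generalized Heegaard splittings whose surfaces all have genus at most $p+q+1$.
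\end{abstract}
\maketitle

\section{Introduction}

Gabai \cite{G} introduced thin position for knots. Scharlemann and Thompson \cite{ST}, building on work of Casson and Gordon \cite{CG}, introduced it for 3-manifolds. They reorder the handles of a Heegaard splitting until the thick surfaces are strongly irreducible and the thin surfaces are incompressible. Hayashi and Shimokawa \cite{HS} and Tomova \cite{T} did the same in the presence of a 1-manifold, and Taylor and Tomova \cite{TT} in the presence of a graph.

Each of these procedures runs downhill and stops at a local minimum. Local minima are far from unique: one manifold can have strongly irreducible splittings of arbitrarily large genus (see \cite{Ko}). Schultens \cite{Sc} organized the generalized Heegaard splittings of a manifold into a ``width complex''. The Reidemeister--Singer theorem lets us pass from any local minimum to any other, but it does not say how far uphill we must go.

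For ordinary Heegaard splittings this is the stabilization problem \cite[Problem 3.89]{Ki}. Rubinstein and Scharlemann \cite{RS} gave a linear bound for non-Haken manifolds. Johnson \cite{J2} showed that splittings of genus $p$ and $q$ of any closed orientable 3-manifold have a common stabilization of genus $\frac32p+2q-1$. Bachman \cite{B}, Hass, Thompson and Thurston \cite{HTT}, and Johnson \cite{J1} showed that many stabilizations can be needed, and the examples in \cite{HTT} need genus $p+q$. The upper bounds apply to a generalized splitting only after it has been amalgamated. The amalgamated genus accumulates over all the thick surfaces, so these results give no bound in terms of width.

We solve the problem for thin position up to an additive constant. The width of a generalized splitting is, for us, the largest Thurston complexity of one of its levels. We prove

\begin{mainthm}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold with incompressible boundary. Two generalized Heegaard splittings of $M$ which have widths $m$ and $n$, and which partition $\bdd M$ in the same way, are joined by a sequence of generalized Heegaard splittings of width at most $m+n+4$. For every $g\geq 2$ there is a closed example with $m=n=2g-2$ in which every such sequence reaches width $m+n$.
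\end{mainthm}

Thus the height of the climb from any splitting to a thinnest one is bounded by the width of $M$ plus 4, however large the first splitting is and however many levels it has. Knot and graph exteriors are included whenever they are irreducible and boundary-irreducible.

The proof starts from the observation that if $A$ and $Y$ are submanifolds, then $\bdd(A\cap Y)$ is made of a piece of $\bdd A$ and a piece of $\bdd Y$. We sweep out a sublevel set $Y$ of the second splitting using the first splitting, and then shrink $Y$ to nothing. The difficulty is that inessential curves of intersection can make $\bdd(A\cap Y)$ arbitrarily complicated. We cap most of these curves with disks outside $Y$. As soon as a curve appears which can only be capped inside $Y$, we use it to remove a handle from $Y$. Comparing two sweepouts by a generic isotopy is the method of Rubinstein and Scharlemann \cite{RS}. Surfaces assembled from pieces of two Heegaard surfaces appear there and in work of Rieck and Rubinstein \cite{RR}. We also rely on Scharlemann's no nesting lemma \cite{S1}. The lower bound adapts Johnson's spanning argument \cite{J1} to levels which may be disconnected and may change topology.

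We bound the individual levels, and not the genus of their amalgamation. In particular we do not decide whether ordinary splittings of genus $p$ and $q$ always have a common stabilization of genus $p+q$. We also do not know whether the constant 4 can be lowered.

\section{Definitions}\label{sec:def}

Throughout, $M$ is compact, connected, orientable and irreducible. Its boundary is incompressible, contains no spheres, and is partitioned as $\bdd_-M\sqcup\bdd_+M$. For a codimension 0 submanifold $U$, the symbol $\bdd U$ denotes the frontier of $U$ in $M$. Curves are simple and closed. Corners are smoothed, and collars are added or absorbed, without comment.

\subsection{Complexity}
For a compact surface $S$, let $x(S)$ be the sum of $\max(0,-\chi)$ over the components of $S$. To \emph{surger} a closed surface along a curve is to cut along it and attach two disks. We will often use the following facts about a closed orientable surface $S$.
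\begin{itemize}
\item The number $x(S)$ is even. Surgery decreases it by 0 or 2, and surgery along an inessential curve does not change it.
\item If $S$ is cut along disjoint curves, then $x(S)$ is at most the sum of the complexities of the pieces. Equality holds if all the curves are essential in $S$.
\end{itemize}

\subsection{Sweepouts}
An inclusion $U\subset U'$ of submanifolds of $M$ is a \emph{rising step} if $U'$ is a regular neighborhood of the result of attaching 0-handles and 1-handles to $U$. It is a \emph{falling step} if the same holds with 2-handles and 3-handles. In either case the region between is a union of compressionbodies, which may have spheres in their negative boundaries. A product step is both rising and falling. Cutting a compressionbody along disjoint disks with boundary on its positive boundary gives a union of compressionbodies.

\begin{defin}
A \emph{sweepout}, or generalized Heegaard splitting, is a sequence $U_0\subset U_1\subset\dots\subset U_N$ of rising and falling steps, where $U_0$ is a collar of $\bdd_-M$ and $U_N$ is the complement of a collar of $\bdd_+M$. Its \emph{levels} are the surfaces $\bdd U_j$, and its \emph{width} is $\max_j x(\bdd U_j)$.
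\end{defin}

We allow $\bdd U_j$ and $\bdd U_{j+1}$ to overlap, since a small isotopy separates them. A Heegaard surface of genus $p\geq1$ gives a sweepout of width $2p-2$.

\subsection{Moves}
We consider isotopy and the following moves, together with their inverses.
\begin{enumerate}
\item \emph{Consolidation.} Two consecutive steps which are both rising, or both falling, are merged. The inverse is \emph{subdivision}.
\item \emph{Exchange.} If $h$ and $h'$ are disjoint handles attached to $U$, then $U\subset U\cup h\subset U\cup h\cup h'$ is replaced by $U\subset U\cup h'\subset U\cup h\cup h'$.
\item \emph{Stabilization.} A product step is replaced by a 1-handle followed by a cancelling 2-handle.
\end{enumerate}
Untelescoping is a subdivision followed by exchanges. Subdivision and consolidation do not change width. Exchanges which make a 2-handle or 3-handle earlier, or a 0-handle or 1-handle later, do not increase width.

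\begin{defin}
Two sweepouts are \emph{$k$-equivalent} if they are joined by a sequence of moves through sweepouts of width at most $k$.
\end{defin}

A sweepout of width $m$ has a subdivision given by sublevel sets of a Morse function whose regular level sets all have complexity at most $m$. Similarly, a $k$-equivalence is realized by a generic path of functions whose regular level sets have complexity at most $k$. For consolidation this uses the fact that any two spines of a compressionbody differ by edge slides; see \cite{SSS,S2}.

\subsection{Locally thin sweepouts}
A Heegaard surface is \emph{strongly irreducible} if it has no disjoint compressing disks on opposite sides. A sweepout
\[U_0\subset Y_1\subset U_1\subset\dots\subset Y_r\subset U_r,\]
with steps alternately rising and falling, is \emph{locally thin} if the following hold.
\begin{itemize}
\item Each thin level $\bdd U_i$ is incompressible in $M$ and contains no spheres.
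\item The two steps from $U_{i-1}$ to $U_i$ are products except on one component $M_i$ of the region between. There $\bdd Y_i$ is a strongly irreducible Heegaard surface $H_i$, with compressionbodies $W_i$ below it and $C_i$ above it.
\end{itemize}

\section{Properties of locally thin sweepouts}

We use two known results.

\begin{thm}[Scharlemann--Thompson \cite{ST}; see also \cite{SSS}]\label{thm:thin}
A sweepout of width $n$ is $n$-equivalent to a locally thin sweepout.
\end{thm}

This is the usual thinning process. It untelescopes, discards product regions, and destabilizes splittings of balls by Waldhausen's theorem \cite{W}. None of these operations increases width.

\begin{lemma}[No nesting {\cite[Lemma 2.2]{S1}}]\label{lem:nonest}
Let $H$ be a strongly irreducible Heegaard surface. If a curve in $H$ bounds an embedded disk transverse to $H$, then it bounds a disk in one of the two compressionbodies.
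\end{lemma}

Fix a locally thin sweepout $\mc G$ of width at most $n$. We will dismantle it from the top, one handle at a time. Give each $C_i$ a handle structure on $H_i$ in which every 2-handle is attached along an essential curve. A \emph{stage} is a submanifold $Y$, together with a union $C$ of compressionbodies lying just outside $Y$ with $\bdd_+C=\bdd Y$, of one of the following types.
\begin{itemize}
\item \emph{Upper:} $Y$ is $Y_i$ together with a non-empty initial sequence of the handles of $C_i$, and $C$ is the rest of $U_i$. If $Y=U_i$, then $C$ is a collar. We also count $U_0$ as an upper stage.
\item \emph{Middle:} $Y=Y_i$ and $C$ is the rest of $U_i$. Put $W=W_i$.
\item \emph{Lower:} $Y\neq Y_i$ is obtained from $Y_i$ by successively cutting $W_i$ along compressing disks and then, possibly, discarding balls. Here $C$ is a collar, and $W$ is what remains of $W_i$.
\end{itemize}
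In each case $Y\subset Y\cup C$ is a falling step in a subdivision of $\mc G$. Write $Q=\bdd Y$, so that $x(Q)\leq n$.

A curve in $Q$ is \emph{null} if it is null-homotopic in $C$. By Dehn's lemma it then bounds a disk in $C$. At a middle or lower stage, a \emph{meridian} is an essential curve in $Q$ which bounds a disk in $W$. An upper stage has no meridians.

\begin{lemma}\label{lem:stage}
At every stage the following hold.
\begin{enumerate}
\item A curve in $Q$ which is null-homotopic in the closure of $M-Y$ is null.
\item A curve in $Q$ which bounds an embedded disk in $M$ transverse to $Q$ is null or is a meridian.
\item A meridian intersects every essential null curve.
\end{enumerate}
\end{lemma}

\begin{proof}
At upper and middle stages, (1) holds because the thin levels are incompressible. At a lower stage, it says that $Q$ is incompressible to the outside. This is the standard consequence of \cite{CG} that compressing a strongly irreducible surface to one side makes it incompressible to the other side, again combined with incompressibility of the thin levels.

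For (2), a curve on a component of $Q$ parallel to a thin level is inessential, and hence null. Any other curve can be moved off the scars of the compressions, and so regarded as a curve in $H_i$. An innermost disk argument moves the disk into $M_i$ without changing it near its boundary. By Lemma \ref{lem:nonest}, the curve bounds a disk in $W_i$ or in $C_i$. This proves (2) at a middle stage. At an upper stage the curve misses a compressing disk in $C_i$. By strong irreducibility it must bound a disk in $C_i$, and hence it is null. At a lower stage the symmetric argument shows that it bounds a disk in $W$.

Statement (3) is strong irreducibility at a middle stage. At a lower stage there are no essential null curves.
\end{proof}

\section{Capping}

Fix a Morse function on $M$ whose sublevel sets give a subdivision of a sweepout $\mc F$ of width $m$. From now on $f$ denotes its composition with a diffeomorphism isotopic to the identity. Every regular level set of $f$ has complexity at most $m$. Put
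\[k=m+n+4.\]

Let $Y$ be a stage. We say that $f$ is in \emph{general position} if it has no critical point on $Q$, the restriction $f|_Q$ is Morse, and all critical values of $f$ and $f|_Q$ are distinct. A value is \emph{regular} if it is regular for both functions. A \emph{level curve} is a component of $Q\cap f^{-1}(s)$ for a regular value $s$.

\begin{defin}
A function $f$ in general position is \emph{tame} for $Y$ if, for each regular $s$, at most two components of $Q\cap f^{-1}(s)$ are meridians.
\end{defin}

Put $Z_s=Y\cap\{f\leq s\}$. By Morse theory on manifolds with boundary, $Z_s$ changes only by isotopy as $s$ increases, with two exceptions. It acquires a $j$-handle at an index $j$ critical point of $f$ in $Y$. It also acquires a $j$-handle at an index $j$ critical point of $f|_Q$ at which the gradient of $f$ points into $Y$.

\subsection{Cap systems}
A \emph{cap system} $\mc D$ is a finite set of disjoint disks properly embedded in $C$, called \emph{caps}. Each cap $D$ is given a regular value $t(D)$, its \emph{time}, such that $\bdd D\subset Q\cap\{f<t(D)\}$.

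A cap system determines a sweepout $\mc S(Y,f,\mc D)$ of $M$ as follows. Let $Z_s$ grow, and when $s=t(D)$ attach a neighborhood of $D$ as a 2-handle. The caps lie outside $Y$, so they do not interfere with the later growth of $Z_s$. We arrive at the union of $Y$ and the caps. From there take one falling step to $Y\cup C$, and then follow the subdivision of $\mc G$ to the top. Up to subdivision, the result does not depend on the values of $s$ at which we record terms, provided that we record one between any two critical values or times.

The next lemma is the basic estimate.

\begin{lemma}\label{lem:estimate}
Let $f$ be tame and let $s$ be regular. Let $\mc E$ be a set of disjoint disks in $C$ with boundaries in $Q\cap\{f<s\}$. Suppose that each null component of $Q\cap f^{-1}(s)$ is parallel, in $Q\cap\{f\leq s\}$, to the boundary of its own disk of $\mc E$. Then the union of $Z_s$ with a neighborhood of $\mc E$ has frontier of complexity at most $m+n$.
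\end{lemma}

\begin{proof}
Let $P=f^{-1}(s)$. Let $\widehat P$ and $\widehat Q$ be obtained from $P$ and $Q$ by surgery along all null curves of $P\cap Q$. We map the added disks into $C$. Then $x(\widehat P)\leq m$ and $x(\widehat Q)\leq n$. The remaining curves of $P\cap Q$ cut $\widehat P$ and $\widehat Q$ into \emph{pieces}. Let $F\subset\widehat P$ be the union of the pieces coming from $P\cap Y$. Let $R\subset\widehat Q$ be the union of the pieces coming from $Q\cap\{f\leq s\}$. The frontier in question is obtained by further surgery from a closed surface $S$ homeomorphic to $F\cup_\bdd R$. So it suffices to bound $x(S)$, and $x(S)\leq x(F)+x(R)$.

The surface $\widehat Q$ maps into $C$, and the remaining curves are not null. They are therefore essential in $\widehat Q$, and $x(R)\leq n$.

Call a remaining curve \emph{bad} if it bounds a disk in $\widehat P$. That disk maps to a singular disk in $M$ which is embedded, and transverse to $Q$, near its boundary. By Dehn's lemma and Lemma \ref{lem:stage}(2), a bad curve is a meridian. Hence there are at most two bad curves. By Lemma \ref{lem:stage}(1), no piece of $\widehat P$ outside $F$ is a disk.

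Let $F_0$ be the union of the components of $F$ with $\chi<0$. Let $P_0$ be the union of the components of $\widehat P$ which meet $F_0$. Suppose that a component $\Delta$ of the closure of $P_0-F_0$ is a disk. Then $\bdd\Delta$ is bad. The piece of $\Delta$ adjacent to $\bdd\Delta$ lies outside $F$, so it is not a disk. Thus $\Delta$ contains a second bad curve. It follows that there is at most one such $\Delta$. Every other component of the closure of $P_0-F_0$ has $\chi\leq0$, so
\[x(F)=-\chi(F_0)\leq-\chi(P_0)+1\leq m+1.\]
Therefore $x(S)\leq m+n+1$. Since $x(S)$, $m$ and $n$ are even, $x(S)\leq m+n$.
\end{proof}

Choose regular values $s_0<\dots<s_l$. For each $j$ in turn, push each null curve of $Q\cap f^{-1}(s_j)$ slightly downward and let it bound a cap with time $s_j$. An innermost disk argument makes the new caps disjoint from each other and from the earlier ones. We call the result a \emph{standard} cap system for these values.

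\begin{cor}\label{cor:standard}
Let $f$ be tame. Suppose that all critical values lie in $(s_0,s_l)$, and that at most two lie between any $s_j$ and $s_{j+1}$. Then a standard cap system gives a sweepout of width at most $k$.
\end{cor}

\begin{proof}
After the caps with time $s_j$ are attached, the level has complexity at most $m+n$ by Lemma \ref{lem:estimate}. At most two handles are attached before time $s_{j+1}$. The levels from $Y\cup C$ onward have complexity at most $n$.
\end{proof}

\subsection{Independence of the caps}

\begin{lemma}\label{lem:unique}
If $\mc S(Y,f,\mc D)$ and $\mc S(Y,f,\mc D')$ both have width at most $k$, then they are $k$-equivalent.
\end{lemma}

\begin{proof}
First, adding a cap to a cap system is a $k$-equivalence which does not increase width. To see this, subdivide the falling step to $Y\cup C$ so that it begins with the new cap. Then exchange that 2-handle downward until it reaches its time.

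If $\mc D$ and $\mc D'$ are disjoint, their union is obtained from each of them by adding caps, and we are done. Otherwise make them transverse. Among all caps of either system which meet the other system, choose one with the earliest time. We may assume it is $D\in\mc D$. An innermost circle or outermost arc cuts off a subdisk $\delta\subset D$ whose interior misses $\mc D'$. This circle or arc lies in a cap $D'\in\mc D'$, and $t(D')\geq t(D)$.

Surger $D'$ along $\delta$, discarding the sphere in the case of a circle. We obtain one or two disks, which can be pushed off $\mc D'$. Their boundaries lie near $\bdd D'\cup\bdd D$, and so below the height $t(D')$. Add them to $\mc D'$ with time $t(D')$. The curve $\bdd D'$ cobounds an annulus or a pair of pants with the new boundaries. It is therefore inessential after surgery along them, and deleting $D'$ does not change the complexity of any level. So this deletion is also a $k$-equivalence. The new system meets $\mc D$ in fewer components than $\mc D'$ did, and we finish by induction.
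\end{proof}

When $f$ is tame, let $[Y,f]$ denote the $k$-equivalence class of $\mc S(Y,f,\mc D)$, where $\mc D$ is any cap system giving width at most $k$. This is well defined by Corollary \ref{cor:standard} and Lemma \ref{lem:unique}.

\section{Isotopies}

An ambient isotopy gives a path of functions $f_\lambda$. Equivalently, we may fix $f$ and move $Y$. For a generic isotopy, general position fails at finitely many $\lambda$, and at each of these one of the following \emph{events} occurs:
\begin{itemize}
\item two critical values cross;
\item two critical points of $f_\lambda|_Q$ are born or die;
\item a critical point of $f_\lambda$ crosses $Q$.
\end{itemize}
The isotopy is \emph{tame} if $f_\lambda$ is tame for all other $\lambda$.

\begin{lemma}\label{lem:isotopy}
The class $[Y,f_\lambda]$ is constant along a tame isotopy.
\end{lemma}

\begin{proof}
It suffices to work near one parameter $\lambda_0$. Choose values $s_0<\dots<s_l$ which are regular for all $\lambda$ near $\lambda_0$. Choose them to separate the critical values, except that the two involved in an event lie in one interval $(s_j,s_{j+1})$. The curves at the heights $s_i$ move only by a small isotopy. So one cap system is standard for all $\lambda$ near $\lambda_0$, and by Corollary \ref{cor:standard} it gives sweepouts of width at most $k$.

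These sweepouts are isotopic except between $s_j$ and $s_{j+1}$. In that interval no caps are attached, and $Z_s$ acquires at most two handles. A crossing of critical values exchanges two handles or has no effect. A birth or death on $Q$ creates or removes a cancelling pair if the gradient points inward, and otherwise has no effect.

Finally, suppose a critical point of index $i$ leaves $Y$. There is a nearby critical point of $f_\lambda|_Q$, of index $i$ or $i-1$, at which the gradient changes sides. If its index is $i$, the gradient changes from outward to inward, and the same $i$-handle is attached before and after the event. If its index is $i-1$, the gradient changes from inward to outward, and a cancelling pair of handles disappears.

In every case the two sweepouts differ by at most one exchange, subdivision or stabilization, performed away from the caps.
\end{proof}

Let $Y^+=Y\cup h$, where $Y^+$ and $Y$ are stages and $h$ is a single handle. We say that $h$ is \emph{small} for $f$ if the following hold.
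\begin{itemize}
\item There are local coordinates in which $f$ is the height function and $h$ has a standard shape. For index 0 or 3, it is a round ball. For index 1, it is a vertical cylinder attached along its ends. For index 2, it is a vertical cylinder attached along its side. We smooth the cylinders so that each end carries one extremum.
\item There are regular values $a<b$ with $h\subset f^{-1}(a,b)$, such that the only critical values of $f$, $f|_{\bdd Y}$ and $f|_{\bdd Y^+}$ in $[a,b]$ are those at the top and bottom of $h$.
\end{itemize}
Since a handle is a ball, any given handle can be made small by an isotopy. If a stage has no meridians, then every generic isotopy is tame. The next lemma deals with the other stages. It is important that we do not prescribe which 1-handle becomes small.

\begin{lemma}\label{lem:shrink}
Suppose that the stage $Y^+$ has a meridian and that $f$ is tame for $Y^+$. Then there are a tame isotopy, and a compressing disk in $W$, such that a neighborhood of the disk is a small 1-handle at the end of the isotopy.
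\end{lemma}

\begin{proof}
Write $Q=\bdd Y^+$. We first arrange that some level curve is a meridian. If none is, take a generic isotopy which makes some 1-handle of $W$ small. At its end there is a level meridian. Stop just after the first event at which one appears.

A new isotopy class of essential level curves can appear only when two critical values of $f|_Q$ cross, and only at the heights between these two values. The curves at such a height are obtained from those just below the lower critical value by passing one critical point. This produces at most two new curves. So the isotopy is tame up to the time at which we stop.

Now let $\gamma$ be a level meridian. Let $A\subset Q$ be an annulus around $\gamma$ which is a union of level curves. Let $\alpha$ be a spanning arc of $A$ on which $f$ is increasing. There is a ball $D^2\times I\subset W$ which meets $Q$ in $\bdd D^2\times I=A$. Push $A$ across this ball, fixing a neighborhood of $\bdd A\cup\alpha$ in $Q$, until it consists of two disks near $D^2\times\bdd I$ joined by a thin tube along $\alpha$. We may take this isotopy to be generic.

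Since $\bdd A$ consists of level curves, each level curve lies either in the moving annulus or in the part of $Q$ which is fixed. A curve in the moving annulus which is essential in $Q$ must meet $\alpha$. So there is at most one such curve at each height, and only at heights at which $A$ already contained one. Hence the isotopy is tame. A short segment of the final tube bounds the required 1-handle.
\end{proof}

\section{Removing a handle}

\begin{lemma}\label{lem:handle}
Let $Y^+=Y\cup h$ be as above. If $h$ is small and $f$ is tame for $Y^+$, then $f$ is tame for $Y$ and $[Y,f]=[Y^+,f]$.
\end{lemma}

\begin{proof}
If $Y$ is an upper stage, it has no meridians. If $Y$ is a middle stage, then either $\bdd Y$ is a sphere, or $h$ is a 2-handle attached along an essential null level curve. In the second case Lemma \ref{lem:stage}(3) shows that no level curve is a meridian. If $Y$ is a lower stage, then each of its level meridians is also a level meridian of $Y^+$. So $f$ is tame for $Y$.

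Take a standard cap system $\mc D$ for $Y^+$ as in Corollary \ref{cor:standard}, with $a$ and $b$ consecutive among the values $s_j$. The boundaries of the caps lie at heights which $h$ does not reach. We claim that $\mc D$ can be chosen to be a cap system for $Y$ as well. This is automatic unless $h$ has index 1. In that case the belt circle of $h$ is a level meridian. By Lemma \ref{lem:stage}(3), every null level curve bounds a disk in $\bdd Y^+$. For curves at the heights $s_j$ these disks miss $h$, because the belt circle is essential. We take the caps to be disjoint push-offs of these disks into a thin collar.

Let $Z^+_s=Y^+\cap\{f\leq s\}$. Then $Z^+_s=Z_s$ for $s\leq a$, and $Z^+_s=Z_s\cup h$ for $s\geq b$. Between $a$ and $b$, the two families acquire the following handles:
\[
\begin{array}{c|cccc}
\text{index of }h & 0&1&2&3\\ \hline
Z^+_s & \text{a 0-handle}&\text{none}&\text{a 2-handle}&\text{none}\\
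Z_s & \text{none}&\text{a 0-handle}&\text{none}&\text{a 2-handle}
\end{array}
\]
Thus $Z^+_a\subset Z^+_b$ is a rising step if $h$ has index 0 or 1, and a falling step otherwise. In each case $Z_a\subset Z_b\subset Z_b\cup h$ is a subdivision of it. So, without changing its width, we may describe $\mc S(Y^+,f,\mc D)$ as follows: we grow $Z_s$, attach the caps at their times, and attach $h$ at time $b$.

\textbf{Case 1:} $h$ has index 2. The core of $h$ is a cap for $Y$ with time $b$. The sweepout just described is the one given by $\mc D$ together with this cap.

\textbf{Case 2:} $h$ has index 3. Exchange $h$ upward and consolidate it into the falling step to $Y\cup C$. The levels change only by a sphere, and the result is $\mc S(Y,f,\mc D)$.

\textbf{Case 3:} $h$ has index 0 or 1. All caps lie in a thin collar of $\bdd Y^+$, away from $h$. Subdivide the falling step which follows the last cap, so that it first fills in this collar. Exchange $h$ upward past the later growth of $Z_s$, the later caps, and the filling of the collar. Postponing a 0-handle or 1-handle does not increase width. The result is $\mc S(Y,f,\mc D)$.

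In each case we have a $k$-equivalence from a representative of $[Y^+,f]$ to a representative of $[Y,f]$.
\end{proof}

\section{Combining isotopies and handle removals}

We now have everything needed for the upper bound.

\begin{thm}\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold with incompressible boundary, and fix a partition of $\bdd M$. If $\mc F$ and $\mc G$ are sweepouts of $M$ of widths $m$ and $n$, then $\mc F$ and $\mc G$ are $(m+n+4)$-equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{thm:thin}, we may assume that $\mc G$ is locally thin and has width at most $n$. Begin at the top stage $Y=U_r$. Choose $f$ so that $\bdd U_r$ is close to a level set near $\bdd_+M$, with the gradient pointing out of $U_r$. The empty cap system then gives a subdivision of $\mc F$. Hence $\mc F\in[U_r,f]$.

Suppose that we have reached a stage $Y^+\neq U_0$ and a tame function $f$ with $\mc F\in[Y^+,f]$. We choose a handle $h$ and a tame isotopy which makes it small.

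\textbf{Case 1:} $Y^+$ is an upper stage. Let $h$ be its last handle. There are no meridians, so any generic isotopy making $h$ small is tame.

\textbf{Case 2:} $Y^+$ has a meridian. Take the 1-handle and the isotopy given by Lemma \ref{lem:shrink}.

\textbf{Case 3:} $Y^+$ is a middle or lower stage with no meridian. Then $W$ is a union of products and balls. If there is a ball, let it be $h$; again any generic isotopy making it small is tame. If there is none, then $Y^+$ is $U_{i-1}$ up to a collar, and we regard it as an upper stage.

By Lemmas \ref{lem:isotopy} and \ref{lem:handle}, removing $h$ gives a stage $Y$ and a tame function $f$ with $\mc F\in[Y,f]$. Each $W_i$ can be cut along compressing disks only finitely many times, so we eventually reach $Y=U_0$.

This stage has no meridians. After a last tame isotopy, $\bdd U_0$ is close to a level set near $\bdd_-M$, with the gradient pointing out of $U_0$. The empty cap system now gives a subdivision of $\mc G$. Hence $\mc F$ and $\mc G$ lie in the same $k$-equivalence class.
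\end{proof}

\begin{cor}\label{cor:main}
Let $M$ be as in Theorem \ref{thm:main}, and let $w$ be the least width of a sweepout of $M$ with the given partition of $\bdd M$.
\begin{enumerate}
\item Every sweepout of width $m$ is $(m+w+4)$-equivalent to every sweepout of width $w$.
\item Heegaard splittings of genus $p,q\geq1$ which induce the given partition are joined by a sequence of moves in which every component of every level has genus at most $p+q+1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is immediate. For the second, note that $(2p-2)+(2q-2)+4=2(p+q+1)-2$.
\end{proof}

\section{The sum of the widths is needed}

The \emph{distance} of a Heegaard splitting $A\cup_HB$ is the least distance, in the curve complex of $H$, between the boundary of a compressing disk in $A$ and the boundary of one in $B$. In each genus $g\geq2$ there are closed orientable manifolds with splittings of arbitrarily large distance \cite{He}. When the distance is at least 2, the manifold is irreducible and the splitting is strongly irreducible.

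\begin{thm}\label{thm:lower}
Let $M=A\cup_HB$ be a splitting of genus $g\geq2$ of a closed manifold. If its distance is sufficiently large in terms of $g$, then the sweepouts $\nil\subset A\subset M$ and $\nil\subset B\subset M$, each of width $2g-2$, are not $k$-equivalent for any $k<4g-4$.
\end{thm}

\begin{proof}
Suppose they are. Then there is a generic path of functions $\phi_\lambda$, $0\leq\lambda\leq1$, whose regular level sets have complexity at most $k$, such that $A$ is a sublevel set of $\phi_0$ and $B$ is a sublevel set of $\phi_1$. Identify the complement of spines of $A$ and $B$ with $H\times(0,1)$, with the spine of $A$ at the end $0$, and write $H_t=H\times\{t\}$.

Call an essential curve in $H$ a \emph{disk curve} if it bounds a disk in $A$ or in $B$. A compact subset of $H_t$ is \emph{negligible} if it lies in the interior of a disjoint union of disks and essential annuli whose cores are not disk curves. We say that $H_t$ is \emph{below} $(\lambda,s)$ if $H_t\cap\{\phi_\lambda\geq s\}$ is negligible. It is \emph{above} $(\lambda,s)$ if $H_t\cap\{\phi_\lambda\leq s\}$ is negligible. Both conditions are open in $(\lambda,s,t)$. The first persists as $s$ increases, and the second as $s$ decreases.

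We will use the following observation twice. Let $S$ be a regular level set transverse to some of the $H_t$, and meeting them in no disk curves. Surger $S$ along the curves of intersection which are inessential in these $H_t$, mapping the new disks into the $H_t$. By Dehn's lemma and Lemma \ref{lem:nonest}, the remaining curves are essential in the surgered surface. So they cut it into \emph{pieces}, none of which is a disk, whose complexities add up to at most $k$.

\textbf{Claim 1:} There are no $t_1<t_2<t_3$ such that the $H_{t_i}$ are alternately above and below the same $(\lambda,s)$.

By openness, we may assume that $S=\phi_\lambda^{-1}(s)$ is regular and transverse to the three surfaces. It meets them in no disk curves, so the observation applies. Each annulus around one of the negligible sets contains an even number of essential curves of $S$. We can therefore close up the pieces in $H\times[t_1,t_2]$ by adding annuli inside these annuli. The resulting singular closed surface has odd intersection with an arc from $H_{t_1}$ to $H_{t_2}$ whose ends avoid the chosen disks and annuli. So one of its components projects to $H$ with odd degree, and has $-\chi\geq2g-2$. The same holds in $H\times[t_2,t_3]$. This gives $k\geq4g-4$, a contradiction. \qed(Claim 1)

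\textbf{Claim 2:} For every $(\lambda,s)$, some $H_t$ is above or below $(\lambda,s)$.

Suppose not, and let $S=\phi_\lambda^{-1}(s)$, which may be singular. Every $H_t$ transverse to $S$ meets it in an essential curve. If none of these is a disk curve, let $\mu_t$ be the set of isotopy classes of essential curves which occur an odd number of times in $S\cap H_t$. Then $\mu_t\neq\nil$. For otherwise, after we delete disks around the inessential curves and annuli around the parallel families, the rest of $H_t$ would lie on one side of $S$.

By genericity, $S$ meets the spines in finitely many points. So for small $\epsilon$, the essential curves of $S\cap H_\epsilon$ bound disks in $A$, and those of $S\cap H_{1-\epsilon}$ bound disks in $B$. Again by genericity, $S$ fails to be transverse to only finitely many $H_t$ with $\epsilon\leq t\leq1-\epsilon$. In each of these there are at most three singular points, each with at most four branches. The curves just before and just after such a level therefore have bounded intersection number. So there are transverse levels $\epsilon=t_0<\dots<t_N=1-\epsilon$, and a universal constant $c$, such that essential curves at consecutive levels have distance at most $c$.

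Let $j$ be the first index at which there is a disk curve for $B$. Let $i\leq j$ be the last index up to $j$ at which there is a disk curve for $A$. Replace $S$ by a nearby regular level set, and apply the observation to the levels $t_l$ with $i<l<j$. Suppose that no piece between two consecutive such levels has $\chi<0$. Then the pieces with boundary there are annuli, each joining two isotopic curves, and so $\mu_{t_l}=\mu_{t_{l+1}}$. Thus $\mu_{t_l}$ changes at most $k$ times. The distance of the splitting is then at most $c(k+2)$, contrary to our choice. \qed(Claim 2)

Fix $\lambda$. The values $s$ for which some $H_t$ is below $(\lambda,s)$ form a non-empty open set, and so do those for which some $H_t$ is above. By Claim 2 these sets cover $\mathbb R$, so they intersect. Call $\lambda$ \emph{positive} if, for some $s$, there are $t_1<t_2$ with $H_{t_1}$ below and $H_{t_2}$ above $(\lambda,s)$. Call $\lambda$ \emph{negative} if, for some $s'$, there are $t_3<t_4$ with $H_{t_3}$ above and $H_{t_4}$ below $(\lambda,s')$. Both conditions are open, and every $\lambda$ satisfies one of them.

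No $\lambda$ satisfies both. By openness we may take the $t_i$ distinct, and by symmetry we may suppose that $s\leq s'$. Then $H_{t_3}$ is also above $(\lambda,s)$, and $H_{t_1}$ is also below $(\lambda,s')$. If $t_3<t_1$, the levels $t_3,t_1,t_2$ contradict Claim 1 at $s$. If $t_1<t_3$, the levels $t_1,t_3,t_4$ contradict it at $s'$.

But $0$ is positive and $1$ is negative, which contradicts the connectedness of $[0,1]$.
\end{proof}

\end{document}
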